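# Two-body scattering in the presence of three-dimensional isotropic spin-orbit coupling of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** For weak three-dimensional isotropic spin-orbit coupling $k_{\rm so}$, two-body scattering is known to be approximated by free-space phase shifts at shifted energies. Here this description is made exact. For bounded potentials of finite range $r_0$, any mass ratio and any total angular momentum $J$, the K-matrix is expressed through a closed-form frame-transformation matrix and two series that converge for every $k_{\rm so}$. The zeroth order is the energy-shift model. The first order needs three moments of free-space wave functions and lowers the error of the short-range parameters from $(k_{\rm so}r_0)^3$ to $(k_{\rm so}r_0)^6$, uniformly through resonances. At a $d$-wave resonance in the $J=1$ channel, the zeroth order is proven to fail completely while the first order is asymptotically exact. For strong coupling and smooth potentials, van der Waals tails included, the S-matrix near the lowest threshold is proven to equal that of one-dimensional motion along a straight line, up to an error of order $(J+1)^2/k_{\rm so}^3$. This gives the total cross section in closed form.

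---

The control of cold atom systems by Feshbach resonances [1] is so useful because a few free-space scattering parameters summarize a complicated interaction. Synthetic spin-orbit coupling [2] puts this economy in question. It acts at all distances, including those where the interaction is strong, and it mixes partial waves.

Early treatments removed the coupling at short distances by a gauge transformation [3], solved the square-well model [4,5], or combined the exact large-distance solutions with short-range input [6–8]. Guan and Blume [9] found that the gauge transformation leaves channel-dependent energy shifts of order $k_{\rm so}^2$. Dropping all further terms, they obtained a closed-form $J=0$ K-matrix and tested it numerically. Such shifts have since been applied to dipolar collisions [10]. Related work derived modified $p$-wave boundary conditions [11] and boundary conditions with additional parameters through second order in $k_{\rm so}$ [12,13]. These analytical treatments of general potentials assume $k_{\rm so}r_0\ll1$ and give no error bounds. For strong coupling, a reduction to one dimension is known for bound states of particles with a ring-shaped band minimum [14,15] and for threshold scattering in the two-dimensional Rashba model [16].

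This work treats both regimes and the crossover between them. We first derive an exact frame transformation for all $J$, Eqs. (9) and (10), whose lowest order is the result of Ref. [9]. We then obtain the next order, Eq. (15), and an error bound that holds on and off resonance, Eq. (19). Finally, we solve the strong-coupling limit, Eqs. (30) and (31). All results are analytical.

We consider two spin-1/2 particles with masses $m_1$ and $m_2$, vanishing total momentum and a real, spin-independent interaction $V(r)$. We set $\hbar=2\mu=1$, where $\mu$ is the reduced mass, and write $\lambda=k_{\rm so}>0$. The relative Hamiltonian is

$$
H=\mathbf p^2+2\lambda\,\boldsymbol\Sigma\cdot\mathbf p+V(r),\qquad
\boldsymbol\Sigma=\frac{m_2\boldsymbol\sigma^{(1)}-m_1\boldsymbol\sigma^{(2)}}{m_1+m_2}.
\tag{1}
$$

For $J>0$, the channels $|l,S\rangle$ are $|J,0\rangle$, $|J,1\rangle$ and $|J\pm1,1\rangle$. For $J=0$, only $|0,0\rangle$ and $|1,1\rangle$ exist. Let $L$ be the diagonal matrix of the $l$ values, $\Lambda=L(L+1)$ and $\Pi=(-1)^L$. With suitable phases, the matrix $Q$ of $\boldsymbol\Sigma\cdot\hat{\mathbf r}$ is real and symmetric, and is fixed by

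$$
\begin{aligned}
Q|J,0\rangle&=\gamma_-|J-1,1\rangle+\gamma_+|J+1,1\rangle,\\
Q|J,1\rangle&=\eta\,\big(\gamma_+|J-1,1\rangle-\gamma_-|J+1,1\rangle\big).
\end{aligned}
\tag{2}
$$

Here $\gamma_-=\sqrt{J/(2J+1)}$, $\gamma_+=\sqrt{(J+1)/(2J+1)}$ and $\eta=(m_2-m_1)/(m_1+m_2)$. The eigenvalues of $Q$ are $\pm1$ and, for $J>0$, $\pm\eta$. We denote the part of $Q$ that raises $l$ by $Q_+$ and define $A=Q_+-Q_+^T$.

Using $\boldsymbol\Sigma\cdot\mathbf p=\frac i2[\mathbf p^2,\boldsymbol\Sigma\cdot\mathbf r]$ and multiplying each channel state by $i^l$, we obtain the real scaled radial equation

$$
\Big(-\partial_r^2+\frac{\Lambda}{r^2}-2\lambda A\,\partial_r-\frac\lambda r[A,\Lambda]+V\Big)u=Eu .
\tag{3}
$$

The gauge transformation of Refs. [3,9] reads $v=e^{\lambda rA}u$. Define $\Lambda_0=\Lambda$ and $\Lambda_{n+1}=[A,\Lambda_n]$. Since

$$
e^{\lambda rA}(\Lambda-\lambda r\Lambda_1)e^{-\lambda rA}=\sum_{n\ge0}\frac{1-n}{n!}(\lambda r)^n\Lambda_n,
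$$

Eq. (3) becomes, without approximation,

$$
-v''+\Big[\frac{\Lambda}{r^2}+\epsilon+w(r)+V\Big]v=Ev,
\tag{4}
$$

$$
\epsilon=\lambda^2\big(A^2-\tfrac12\Lambda_2\big),\qquad
w(r)=-\sum_{n\ge3}\frac{n-1}{n!}\lambda^nr^{n-2}\Lambda_n .
\tag{5}
$$

The matrix $\epsilon$ is the energy-shift matrix of Ref. [9], and it commutes with $L$. We label their common orthonormal eigenvectors by $e_a$, with eigenvalues $\epsilon_a$ and $l_a$, and set $\kappa_a^2=E-\epsilon_a$. The term $w$ is the one dropped in Ref. [9]. We will use three facts repeatedly: $w=O(r)$, $w(-r)=\Pi w(r)\Pi$, and $|l_a-l_b|\le2$.

Until further notice, $V$ is bounded and vanishes for $r>r_0$, and we set $r_0=1$. We need two sets of solutions of Eq. (4) with $V=0$.

The first set describes the asymptotic channels [6–8]. Let $\chi_\alpha$ be real orthonormal eigenvectors of $Q$ with eigenvalues $h_\alpha$, and define $q_\alpha=(E+\lambda^2h_\alpha^2)^{1/2}$ and $k_\alpha=q_\alpha-\lambda h_\alpha$. We take $E\ne0$; the value $E=0$ is reached as a limit. The solutions are the columns

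$$
\mathcal J_\alpha=q_\alpha^{-1/2}e^{\lambda rA}\hat j_L(k_\alpha r)\chi_\alpha,\qquad
\mathcal N_\alpha=q_\alpha^{-1/2}e^{\lambda rA}\hat n_L(k_\alpha r)\chi_\alpha ,
\tag{6}
$$

where the Riccati-Bessel functions behave as $\hat j_l(z)\to\sin(z-l\pi/2)$ and $\hat n_l(z)\to\cos(z-l\pi/2)$.

The Wronskian $\{y,z\}=y^Tz'-y'^Tz$ of two solutions is constant. At large $r$, we have $\mathcal N_\alpha\pm i\mathcal J_\alpha\to q_\alpha^{-1/2}i^{\mp L}\chi_\alpha e^{\pm iq_\alpha r}$, which gives $\{\mathcal N,\mathcal J\}=1$. The K-matrix is defined by $v=\mathcal J+\mathcal NK$, and the S-matrix by $S=(1+iK)(1-iK)^{-1}$. If some $q_\alpha$ are positive imaginary, the physical S-matrix is the open-channel block of $S$.

The second set is adapted to short distances. We seek Laurent series with $F(-r)=-\Pi F(r)$, $G(-r)=\Pi G(r)$ and

$$
\begin{aligned}
F_a&=F_a^0e_a+O(r^{l_a+4}), & F_a^0&=\hat j_{l_a}(\kappa_ar)/\kappa_a^{l_a+1},\\
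G_a&=G_a^0e_a+O(r^{3-l_a}), & G_a^0&=\kappa_a^{l_a}\hat n_{l_a}(\kappa_ar).
\end{aligned}
\tag{7}
$$

Writing $v=\sum_jv_jr^j$ and $w=\sum_nw_nr^{n-2}$ gives the recursion

$$
[\Lambda-j(j-1)]v_j=(E-\epsilon)v_{j-2}-\sum_{n\ge3}w_nv_{j-n}.
$$

In channel $b$, it is singular only at $j=l_b+1$ and $j=-l_b$. Parity excludes one of these values. The other lies at most two steps beyond the leading power, where $w$ has not yet entered. Thus $F$ and $G$ exist and contain no logarithms. Because $r=0$ is a regular singular point and the only finite singularity, the series converge for all $r\neq0$ and depend holomorphically on the parameters [17].

The Wronskians $\{F,F\}$ and $\{G,G\}$ are odd in $r$ and therefore vanish. The limit $r\to0$ gives $\{G,F\}=1$.

We now connect the two sets. The matrix $\mathcal J$ has the parity of $F$, and $\mathcal N$ has that of $G$. Together with the Wronskians, this implies

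$$
\mathcal J=FW,\qquad \mathcal N=G\,(W^T)^{-1}
\tag{8}
$$

for a constant invertible matrix $W$. By Eq. (7), $W_{a\alpha}$ is $(2l_a+1)!!$ times the coefficient of $r^{l_a+1}$ in channel $a$ of $\mathcal J_\alpha$. In Eq. (6), this power arises only if the Bessel function contributes its leading term and every factor of $A$ raises $l$. Column $\alpha$ of $W$ is therefore

$$
W_\alpha=q_\alpha^{-1/2}\,N\,e^{\lambda Q_+}N^{-1}k_\alpha^{L+1}\chi_\alpha,\qquad N=(2L+1)!! .
\tag{9}
$$

The exponential terminates, since $Q_+^3=0$.

For $r\ge1$, write the matrix of regular solutions of Eq. (4) as $v=FB+GD$, so that $B=\{G,v\}$ and $D=-\{F,v\}$ at $r=1$. Equation (8) yields the exact frame transformation

$$
K=W^TDB^{-1}W,\qquad S=1+2i\,W^TD\,(B-iWW^TD)^{-1}W .
\tag{10}
$$

Our next goal is to express $B$ and $D$ through free-space quantities. Let $\varphi_a$ be the regular free-space solution for angular momentum $l_a$ and energy $\kappa_a^2$, and let $\delta_{l_a}(\kappa_a)$ be its phase shift. We normalize it such that, for $r\ge1$, it equals

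$$
\bar\varphi_a=\cos\theta_a\,F_a^0+\sin\theta_a\,G_a^0,\qquad
\tan\theta_a=\frac{\tan\delta_{l_a}(\kappa_a)}{\kappa_a^{2l_a+1}} .
\tag{11}
$$

This normalization stays finite at a resonance, where $\cos\theta_a=0$. Without an index, $\varphi$, $\bar\varphi$ and $\theta$ denote diagonal matrices.

We replace $w$ by $\tau\omega$, where $\omega=w/\lambda^3$ and the physical value of $\tau$ is $\lambda^3$. The regular solutions obey the Volterra equation

$$
v(r)=\varphi(r)+\tau\int_0^r\big[\varphi(r)y(r')-y(r)\varphi(r')\big]\,\omega(r')\,v(r')\,dr',
\tag{12}
$$

where $y$ contains second free-space solutions with $\{y,\varphi\}=1$. For $r'\le r\le1$, the square bracket is bounded in channel $b$ by $Cr^{l_b+1}r'^{-l_b}$, and $\|\omega(r')\|\le Cr'$. Here and below, $C$ denotes constants.

An iteration thus turns the power $r^{l_a+1+3m}$ into $r^{l_a+4+3m}$ and divides by $l_a-l_b+3+3m\ge m+1$. The $m$th iterate of column $a$ is bounded by $Cr^{l_a+1}(C|\tau|r^3)^m/m!$, and the differentiated series converges in the same way. Hence $v$, $B$ and $D$ are entire functions of $\tau$. Equation (10) consequently expresses $K$ through two series, built from free-space solutions, that converge for every $\lambda$.

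For weak coupling, the two series can be merged into one. Let $\lambda\le1$ and $|E|\le1$. By Gronwall's inequality, the above constants then depend only on $J$ and on a bound for $|V|$. At $\tau=0$, we have $B=\cos\theta$ and $D=\sin\theta$. The matrix

$$
X=(\cos\theta\,D-\sin\theta\,B)(\cos\theta\,B+\sin\theta\,D)^{-1}
$$

is therefore holomorphic and bounded in a disk $|\tau|\le\tau_0$ whose radius does not depend on the proximity to a resonance. Since $\{v,v\}=0$, $X$ is symmetric, and it is real for real $\tau$. Recombining the columns of $v$ and using Cauchy's estimates, we find, for small $\lambda$,

$$
B=\cos\theta-\sin\theta\,X,\quad D=\sin\theta+\cos\theta\,X,\quad
X=\sum_{n\ge1}\lambda^{3n}X_n,\quad\|X_n\|\le C^n .
\tag{13}
$$

To calculate $X_1$, let $\bar v=FB+GD$ for all $r>0$, and denote $\partial_\tau$ at $\tau=0$ by a dot. Equation (4) gives

$$
\{\varphi,\dot v\}'=\varphi\,\omega\,\varphi,\qquad
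\{\bar\varphi,\dot{\bar v}\}'=\bar\varphi\,\omega\,\bar\varphi .
\tag{14}
$$

The first Wronskian vanishes at $r=0$. The second equals $-X_1+\{\bar\varphi,\dot F\cos\theta+\dot G\sin\theta\}$. The last term is a Laurent series without a constant term: $\{F^0,\dot F\}$ and $\{G^0,\dot G\}$ are odd in $r$, while $\{G^0,\dot F\}$ and $\{F^0,\dot G\}$ are $O(r)$ by Eq. (7).

The two Wronskians agree at $r=1$. Thus $X_1$ is the finite part (f.p.) of $\int_0^1(\bar\varphi\omega\bar\varphi-\varphi\omega\varphi)\,dr$, where "finite part" means that inverse powers of the lower limit are discarded. Inserting Eq. (5), we arrive at

$$
X_{ab}=\frac{\lambda^3}{3}(\Lambda_3)_{ab}I^{(1)}_{ab}+\frac{\lambda^4}{8}(\Lambda_4)_{ab}I^{(2)}_{ab}+\frac{\lambda^5}{30}(\Lambda_5)_{ab}I^{(3)}_{ab}+O(\lambda^6),
\tag{15}
$$

$$
I^{(m)}_{ab}=\mathrm{f.p.}\!\int_0^{1}r^m\big(\varphi_a\varphi_b-\bar\varphi_a\bar\varphi_b\big)\,dr .
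\tag{16}
$$

These moments generalize Bethe's effective-range integral [18]. They are free-space quantities, and their integrands vanish outside the potential.

As an illustration, consider $J=0$. With $k_\pm=\pm\sqrt{E+\lambda^2}-\lambda$, $\chi_{-1}=(1,-1)^T/\sqrt2$ and $\chi_{+1}=-\Pi\chi_{-1}$, Eqs. (9) and (15) give

$$
W=\frac{-1}{\sqrt{k_+-k_-}}\begin{pmatrix}k_+&k_-\\ k_+(\lambda-k_-)&k_-(\lambda-k_+)\end{pmatrix},
$$

$$
X=\begin{pmatrix}-2\lambda^4I^{(2)}_{ss}&\frac83\lambda^3I^{(1)}_{sp}-\frac{16}{15}\lambda^5I^{(3)}_{sp}\\[3pt] \frac83\lambda^3I^{(1)}_{sp}-\frac{16}{15}\lambda^5I^{(3)}_{sp}&2\lambda^4I^{(2)}_{pp}\end{pmatrix}+O(\lambda^6).
\tag{17}
$$

The shifted energies are $\kappa_s^2=E+3\lambda^2$ and $\kappa_p^2=E-\lambda^2$. For $X=0$, we have $DB^{-1}=-\mathrm{diag}[a_s(\kappa_s),V_p(\kappa_p)]$, where $a_s$ and $V_p$ are the energy-dependent scattering length and volume. Equation (10) then reproduces the zero-range K-matrix of Ref. [9] term by term. Equation (17) adds the next three powers of $\lambda$.

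Near a resonance, a small error in $X$ can produce a large error in $S$. We now bound this amplification, assuming that all channels are open. Let $S$ and $\tilde S$ be the unitary matrices obtained from Eqs. (10) and (13) for real symmetric $X$ and $\tilde X$, and let $Y=(B-iWW^TD)^{-1}W$. From $\tilde B^TD-\tilde D^TB=X-\tilde X$, it follows that

$$
S-\tilde S=2i\,\tilde Y^T(X-\tilde X)\,Y.
$$

Moreover, $BY=W(S+1)/2$, $DY=(W^T)^{-1}(S-1)/(2i)$ and $B^TB+D^TD=1+X^2\ge1$. Unitarity then implies $\|Y\|^2\le\|W\|^2+\|W^{-1}\|^2$, and likewise for $\tilde Y$. Hence

$$
\|S-\tilde S\|\le2\big(\|W\|^2+\|W^{-1}\|^2\big)\,\|X-\tilde X\| .
\tag{18}
$$

At fixed $E/\lambda^2$, Eq. (9) shows that $W$ equals $\lambda^{L+1/2}$ times a constant invertible matrix, so $\|W^{-1}\|^2\le C\lambda^{-2J-3}$. If $S^{[n]}$ is obtained by keeping $n$ terms of the series in Eq. (13), then

$$
\|S-S^{[n]}\|\le C\,(k_{\rm so}r_0)^{3n-2J}.
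\tag{19}
$$

The constant depends on $n$, $J$, $\eta$, $E/\lambda^2$ and the bound on $r_0^2|V|$. One constant therefore serves for resonant and non-resonant potentials alike. The explicit formula (15) obeys the $n=1$ bound, which is of third order for $J=0$ and of first order for $J=1$. For any $J$, an order $n>2J/3$ is asymptotically exact at every resonance.

The energy shifts alone do not have this property. Take equal masses, $J=1$, fixed $E/\lambda^2>0$, and a square well near the depth at which a $d$-wave state becomes bound. This depth obeys $\tan\sqrt{|V|}=\sqrt{|V|}$, so the $s$ and $p$ waves are not resonant. Tune the depth such that $\cos\theta_d=0$. For $X=0$, the matrix $B$ is singular, and $S^{[0]}$ has the eigenvalue $-1$.

On the other hand, Eq. (2) gives $(\Lambda_4)_{dd}=40/3$. As $\lambda\to0$, we have $\bar\varphi_d\to3/r^2$ up to a sign, and therefore $I^{(2)}_{dd}\to\int_0^\infty r^2\varphi_d^2\,dr>0$, with $\varphi_d$ the zero-energy bound state. By parity, the odd terms of Eq. (15) do not contribute to $X_{dd}$. Thus $X_{dd}$ is exactly of order $\lambda^4$, while all other elements of $X$ are $O(\lambda^3)$.

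Block inversion of $B$ now shows that $DB^{-1}$ is $O(\lambda^{-4})$ in the $dd$ element, $O(\lambda^{-1})$ in the rest of that row and column, and $O(1)$ elsewhere. Multiplication by $W$ gives $K=O(\lambda)$, so that $S\to1$. Consequently,

$$
\|S-S^{[0]}\|\to2,\qquad \|S-S^{[1]}\|\to0\qquad(k_{\rm so}r_0\to0).
\tag{20}
$$

The error of the energy-shift model thus tends to the largest value that unitarity allows. Physically, $w$ lowers the quasi-bound level by $\frac53\lambda^4\langle r^2\rangle$, whereas its width is only of order $\lambda^5$.

We now turn to strong coupling, where the series still converge but a simpler description takes over. The range need no longer be finite. We assume $V(r)=U(r^2)$, with $U$ smooth on $[0,\infty)$ and

$$
|U^{(n)}(s)|\le C_n(1+s)^{-3-n}\qquad(n=0,1,\dots).
$$

This covers van der Waals potentials with a smooth core of finite height. We fix the energy $q^2=E+\lambda^2>0$ above the lowest threshold and take $\lambda$ large. From here on, constants may depend on $U$, $q$ and $\eta$, but not on $J$ or $\lambda$.

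Expanding each channel in the functions $\sqrt{2/\pi}\,\hat j_l(pr)$, the non-interacting Hamiltonian and the interaction become

$$
H_0=p^2+2\lambda pQ,\qquad V=U(\rho),\qquad \rho\equiv r^2=-\partial_p^2+\Lambda/p^2 .
\tag{21}
$$

Two channels are open. Both lie on the branch $Q=-1$, whose eigenvector is

$$
\chi=\big(|J,0\rangle-\gamma_-|J-1,1\rangle-\gamma_+|J+1,1\rangle\big)/\sqrt2.
$$

With $\chi_{-1}=\chi$ and $\chi_{+1}=-\Pi\chi$, the incident states are $\phi_\pm=\delta(p-\lambda\mp q)\chi$. In terms of $\mathcal G=(E+i0-H_0)^{-1}$, the Lippmann-Schwinger equation reads

$$
(1-V\mathcal G)f_\alpha=V\phi_\alpha,\qquad
S_{\beta\alpha}=\delta_{\beta\alpha}-\frac{i\pi}{q}\langle\phi_\beta|f_\alpha\rangle .
\tag{22}
$$

Any solution $f_\alpha$ may be used, since flux conservation fixes the outgoing amplitudes uniquely.

A direct calculation defines an impact parameter $b=b_J$ and bounds its spread:

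$$
\chi^T\Lambda\chi=J(J+1)+1\equiv\lambda^2b^2,\qquad \|(\Lambda-\lambda^2b^2)\chi\|\le2J+1 .
\tag{23}
$$

Set $p=\lambda+\xi$, and let $x$ be the coordinate conjugate to $\xi$. Replacing $\Lambda/p^2$ by $b^2$ turns $\rho$ into $\rho_1=x^2+b^2$ and leads to the comparison problem

$$
-\psi''+V_b(x)\psi=q^2\psi,\qquad V_b(x)=V\big(\sqrt{x^2+b^2}\big),\qquad x\in\mathbb R .
\tag{24}
$$

Its even and odd solutions behave at large $x$ as $\cos(qx+\delta_e)$ and $\sin(qx+\delta_o)$. Its S-matrix $S_{\rm 1D}(b)$ has diagonal elements $(e^{2i\delta_e}+e^{2i\delta_o})/2$ and off-diagonal elements $(e^{2i\delta_e}-e^{2i\delta_o})/2$. It is given by the analog of Eq. (22) with incident waves $e^{\pm iqx}/\sqrt{2\pi}$. We denote the free and full outgoing Green's operators of Eq. (24) by $g_0$ and $g$, and the outgoing and incoming scattering states by $\psi_\alpha^\pm$.

To compare the two problems, we embed functions of $x$ through $(\iota\psi)(p)=\zeta(\xi)\hat\psi(\xi)\chi$. Here $\hat\psi$ is the Fourier transform, and $\zeta$ is a fixed smooth function of $\xi/\lambda$ that equals 1 for $|\xi|\le\lambda/4$ and 0 for $|\xi|\ge\lambda/2$. All other momenta and branches are far from the energy shell, so

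$$
\mathcal G\iota=\iota g_0,\qquad \mathcal G=\iota g_0\iota^\dagger+\mathcal G',\qquad\|\mathcal G'\|\le C/\lambda^2 .
\tag{25}
$$

We use the norms

$$
\|f\|_+^2=\langle f|(1+\rho)f\rangle=\|f\|^2+\|\partial_pf\|^2+\|\Lambda^{1/2}f/p\|^2,\qquad
\|\psi\|_*=\sup|\psi|+\sup|\psi'|.
$$

They satisfy

$$
\|\iota^\dagger f\|_{L^1}\le C\|f\|_+,\qquad
\|\iota V_b\psi\|_+\le C\|\psi\|_*,\qquad
\|g\psi\|_*\le C\|\psi\|_{L^1}.
\tag{26}
$$

The first bound follows from the Cauchy-Schwarz inequality, because $\partial_p$ corresponds to multiplication by $x$. The second follows from the decay of $U$. For the third, the kernel of $g$ is a product of two Jost solutions times $t/(2iq)$, where the transmission amplitude obeys $|t|\le1$. These solutions and their derivatives are bounded in terms of $\int|V_b|\,dx\le C$. For the same reason, $\|\psi_\alpha^\pm\|_*\le C$.

The key quantity is the mismatch $\mathcal E=V\iota-\iota V_b$. We estimate it with the Helffer-Sjöstrand formula [19]. For $U$ as above, there is an extension $\tilde U$ to the complex plane such that, for every non-negative self-adjoint operator $M$,

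$$
U(M)=\frac1\pi\int\bar\partial\tilde U(z)\,(M-z)^{-1}d^2z,\qquad
|\bar\partial\tilde U|\le C(1+|z|)^{-4}m^{-5},
$$

where $m=(1+|z|)/|\mathrm{Im}\,z|$. The resolvent identity gives

$$
\mathcal E=-\frac1\pi\int\bar\partial\tilde U\,(\rho-z)^{-1}\Delta\,(\rho_1-z)^{-1}d^2z,
\tag{27}
$$

where $\Delta=\rho\iota-\iota\rho_1$ acts on $\hat\psi$ as

$$
\Delta=\zeta\,\frac{(\Lambda-\lambda^2b^2)\chi}{p^2}
+\zeta\, b^2\Big(\frac{\lambda^2}{p^2}-1\Big)\chi
-\big(2\zeta'\partial_\xi+\zeta''\big)\chi .
\tag{28}
$$

Let $\varepsilon=(J+1)/\lambda^2$. The first term of Eq. (28) is bounded by $C\varepsilon$, and the second by $Cb^2|\xi|/\lambda\le C\varepsilon b|\xi|$. In the third, $|\zeta'|\le C|\xi|/\lambda^2$ and $|\zeta''|\le C/\lambda^2$. For any function $\Phi(x)$, therefore,

$$
\|\Delta\Phi\|\le C\varepsilon\big(\|\Phi\|+b\|\Phi'\|+\|(x\Phi)'\|\big).
$$

For $s\ge0$, we have $|s-z|^{-1}\le Cm/(1+s)$. The function $\Phi=(\rho_1-z)^{-1}\psi$ thus obeys $|\Phi|+|\Phi'|\le Cm^2\|\psi\|_*/(1+x^2+b^2)$, and hence $\|\Delta\Phi\|\le Cm^2\varepsilon\|\psi\|_*$. The same inequality gives $\|(\rho-z)^{-1}f\|_+\le Cm\|f\|$. The integral (27) converges, and

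$$
\|\mathcal E\psi\|_+\le C\varepsilon\|\psi\|_* .
\tag{29}
$$

These steps apply first to compactly supported $\psi$, and extend to all $\psi$ with finite $\|\psi\|_*$ by dominated convergence.

We can now solve Eq. (22). By Eq. (26), $P=1+\iota V_b\,g\,\iota^\dagger$ is uniformly bounded in the norm $\|\cdot\|_+$. Equation (25) and $g=g_0+g_0V_bg$ give

$$
(1-V\mathcal G)P=1-\mathcal E g\iota^\dagger-V\mathcal G'=1+O(\varepsilon),
$$

$$
(1-V\mathcal G)\,\iota V_b\psi_\alpha^+=V\phi_\alpha-\mathcal E\psi_\alpha^+ .
$$

For small $\varepsilon$, a solution is therefore $f_\alpha=\iota V_b\psi_\alpha^++P[1+O(\varepsilon)]\mathcal E\psi_\alpha^+$. The first term produces $S_{\rm 1D}$. Since $\langle\phi_\beta|Pf\rangle=\langle\iota\psi_\beta^-|f\rangle$, we find

$$
(S-S_{\rm 1D})_{\beta\alpha}=-\frac{i\pi}{q}\langle\iota\psi_\beta^-|\mathcal E\psi_\alpha^+\rangle+O(\varepsilon^2).
$$

The remaining matrix element is smaller than Eq. (29) suggests. Insert Eq. (27), define $\Phi^+=(\rho_1-z)^{-1}\psi^+_\alpha$ and $\Phi^-=(\rho_1-\bar z)^{-1}\psi^-_\beta$, and use

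$$
(\rho-\bar z)^{-1}\iota\psi^-_\beta=\iota\Phi^--(\rho-\bar z)^{-1}\Delta\Phi^-.
$$

The last term contributes $O(m^5\varepsilon^2)$ to the matrix element under the integral. What remains is $\langle\Phi^-|\iota^\dagger\Delta\Phi^+\rangle$. Here the first term of Eq. (28) drops out, by our choice of $b$ in Eq. (23). The second term is $O(m^4b^2/\lambda)$. The third is $O(m^4/\lambda^3)$, because $|\zeta'|\le C\xi^2/\lambda^3$ and $|\zeta''|\le C\xi^2/\lambda^4$, and one factor of $\xi$ can act on each of $\Phi^\pm$.

Integrating over $z$ and using $b\le(J+1)/\lambda$, we obtain

$$
\big\|S^{(J)}-S_{\rm 1D}(b_J)\big\|\le C\,\frac{(J+1)^2}{k_{\rm so}^3},\qquad
b_J=\frac{\sqrt{J(J+1)+1}}{k_{\rm so}} .
\tag{30}
$$

If $\varepsilon$ is not small, Eq. (30) follows from unitarity alone, so it holds for all $J$.

The straight-line geometry of Eq. (24) is that of the eikonal approximation [20]. Here, however, the motion along the line is fully quantum mechanical, and reflection transfers the pair between the momenta $\lambda+q$ and $\lambda-q$. At $b=0$, $\delta_o$ is the free-space $s$-wave phase shift at the energy $E+\lambda^2$. For any fixed $J$, one eigenphase therefore tends to this free-space phase shift, now with an energy shift that is the same for all $J$.

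To sum over $J$, we also need the decay at large $b$. In this regime, $\Lambda/p^2\ge b^2/C$ on the support of $\zeta$, so that

$$
\|\iota^\dagger f\|_{L^1}^2\le C\|\iota^\dagger f\|\,\|x\,\iota^\dagger f\|\le C\|f\|_+^2/b.
$$

With Eq. (25), this gives $\big\||V|^{1/2}\mathcal G|V|^{1/2}\big\|\le C(b^{-1}+\lambda^{-2})$. The Born series converges, and $\|S^{(J)}-1\|$ is bounded by a constant times the largest of the integrals [21]

$$
\int_0^\infty\frac{\hat j_l(pr)^2}{r^6}\,dr=\frac{3\pi p^5}{(2l-3)(2l-1)(2l+1)(2l+3)(2l+5)}\le\frac C{b^5},
$$

with $p=\lambda\pm q$ and $|l-J|\le1$. Likewise, $\|S_{\rm 1D}-1\|$ and $\|\partial_bS_{\rm 1D}\|$ are bounded by $C(1+b)^{-5}$.

For distinguishable particles incident with $p=\lambda\pm q$, the total cross section is

$$
\sigma=\frac{\pi}{p^2}\sum_J(2J+1)\sum_\beta\big|S^{(J)}_{\beta\alpha}-\delta_{\beta\alpha}\big|^2.
$$

By Eq. (30), replacing $S^{(J)}$ by $S_{\rm 1D}(b_J)$ changes $\sigma$ by at most $(C/\lambda)\int_0^\infty b^3(1+b)^{-5}db$. The weight $\pi(2J+1)/\lambda^2$ is the area of the annulus $J/\lambda<b\le(J+1)/\lambda$, which contains $b_J$. The sum is therefore a Riemann sum, and

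$$
\sigma=4\pi\int_0^\infty\big[\sin^2\delta_e(b)+\sin^2\delta_o(b)\big]\,b\,db+O(1/k_{\rm so}).
\tag{31}
$$

For identical fermions, only even $J$ contribute, with twice the weight, and the limit is the same.

In summary, we have extended the analytical treatment of two-body scattering with isotropic spin-orbit coupling to all coupling strengths, total angular momenta and mass ratios. The energy-shift model of Ref. [9] is the first term of a convergent expansion. Its leading correction gains three powers of $k_{\rm so}r_0$ and is indispensable at $d$-wave resonances. At strong coupling, the coupled-channels problem reduces, with a controlled error, to a single one-dimensional equation. The treatment assumes central, spin-independent interactions and zero total momentum. The series require a finite range, while the strong-coupling formulas allow a van der Waals tail but require a smooth, finite core. For $k_{\rm so}r_0\sim1$, the result is a convergent series rather than a closed formula.
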